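\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}

\begin{document}

\title[Friedlander--Nadirashvili invariants: a short proof]
{A short proof of the Karpukhin--Medvedev theorem on the
Friedlander--Nadirashvili invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Friedlander--Nadirashvili invariant $I_k(M)$ of a closed surface $M$ is
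obtained by maximizing the $k$-th normalized Laplace eigenvalue in a conformal
class and then minimizing over the classes. Karpukhin and Medvedev proved that
$I_k(M)=I_k(\mathbb S^2)$ when the Euler characteristic of $M$ is even. For the
remaining surfaces they proved that $I_k$ does not increase with the genus and
is attained whenever it drops. We give a short proof of their theorem. The
analysis of maximal metrics and harmonic maps on degenerating surfaces is
replaced by one explicit inequality between the conformal eigenvalues of
surfaces that differ by a surgery on a long neck. The inequality is proved by
absorbing the error of a cut-off into the potential of a Schr\"odinger operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let $M$ be a closed connected surface, orientable or not. For a Riemannian
metric $g$ on $M$ we list the eigenvalues of
$\Delta_g=-\operatorname{div}_g\nabla$ with multiplicity as
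$$
0=\lambda_0(g)<\lambda_1(g)\leqslant\lambda_2(g)\leqslant\ldots
$$
For $k\geqslant1$, the \emph{normalized eigenvalue} of $g$ and the
\emph{conformal eigenvalue} of a conformal class $c$ are
$$
\overline\lambda_k(M,g)=\lambda_k(g)\Vol(M,g),\qquad
\Lambda_k(M,c)=\sup_{g\in c}\overline\lambda_k(M,g).
$$
The supremum is finite by a theorem of Korevaar~\cite{Kor}. Each of
$\mathbb S^2$ and $\mathbb{RP}^2$ has only one conformal class up to
diffeomorphism, and we omit it from the notation. The following three facts
about $\Lambda_k$ are known.

\begin{theorem}[{\cite[Theorem B]{CE}}]\label{gap}
For all $(M,c)$ and $k\geqslant1$ one has
$\Lambda_{k+1}(M,c)\geqslant\Lambda_k(M,c)+8\pi$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{P1}}]\label{rigidity}
If $M$ is not diffeomorphic to $\mathbb S^2$, then $\Lambda_1(M,c)>8\pi$ for
every conformal class $c$.
\end{theorem}

\begin{theorem}[\cite{KNPP,Ka}]\label{values}
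For all $k\geqslant1$ one has $\Lambda_k(\mathbb S^2)=8\pi k$ and
$\Lambda_k(\mathbb{RP}^2)=4\pi(2k+1)$.
\end{theorem}

As observed in~\cite{KM}, the first two theorems show that on any surface other
than the sphere
\begin{equation}\label{strict}
\Lambda_k(M,c)\geqslant\Lambda_1(M,c)+8\pi(k-1)>8\pi k.
\end{equation}

\subsection{Main results}
The \emph{Friedlander--Nadirashvili invariants} of $M$ are the numbers
$$
I_k(M)=\inf_c\Lambda_k(M,c),
$$
where $c$ runs over the conformal classes on $M$. Following~\cite{KM}, we write
$\widetilde\Sigma_\gamma$ for the orientable surface of genus $\gamma$, and
$\Sigma_\gamma$ for the non-orientable surface whose orientable double cover is
$\widetilde\Sigma_\gamma$. Thus $\chi(\Sigma_\gamma)=1-\gamma$, the surface
$\Sigma_0$ is $\mathbb{RP}^2$, and $\Sigma_1$ is the Klein bottle. We abbreviate
$\widetilde I_k(\gamma)=I_k(\widetilde\Sigma_\gamma)$ and
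$I_k(\gamma)=I_k(\Sigma_\gamma)$.

Friedlander and Nadirashvili~\cite{FN} defined $I_1$ and showed that
$I_1(M)\geqslant8\pi$. Equality was established by Girouard~\cite{Gi} for the
torus and the Klein bottle, and by Petrides~\cite{P1} for all orientable
surfaces. Karpukhin and Medvedev then treated all surfaces and all $k$. Our
purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.4]{KM}}]\label{main}
Let $k\geqslant1$.
\begin{itemize}
\item[(i)] For every $\gamma\geqslant0$ one has
$\widetilde I_k(\gamma)=\widetilde I_k(0)=8\pi k$. A minimizing conformal class
exists if and only if $\gamma=0$.
\item[(ii)] For every odd $\gamma\geqslant1$ one has $I_k(\gamma)=8\pi k$, and
there is no minimizing conformal class.
\item[(iii)] For every even $\gamma\geqslant2$ one has
\begin{equation}\label{even}
I_k(\gamma)\leqslant I_k(\gamma-2).
\end{equation}
When the inequality is strict, $I_k(\gamma)=\Lambda_k(\Sigma_\gamma,c)$ for some
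conformal class $c$.
\end{itemize}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.5]{KM}}]\label{cor}
For every even $\gamma\geqslant2$ and every $k\geqslant1$,
$$
8\pi k<I_k(\gamma)\leqslant I_k(0)=4\pi(2k+1).
$$
\end{corollary}

The proof rests on one inequality, Theorem~\ref{cutting}. Suppose that $(M,c)$
has a neck of conformal length $n^2$, and that $M$ embeds conformally in
$(M',c')$ once it is cut along any cross-section of the neck. Then
$$
\Lambda_k(M',c')\geqslant\Big(1-\frac1n\Big)\Lambda_k(M,c)-\frac{36\pi}{n}.
$$
Applied to a thin handle, this gives all the upper bounds in
Theorem~\ref{main}. Applied in the opposite direction to the collar of a short
geodesic, it gives the compactness needed in~(iii).

The usual obstacle to such an estimate is that eigenfunctions may be large on
the neck, so that multiplying them by a cut-off function produces an
uncontrolled error. We do not estimate this error. We include it in the
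potential of a Schr\"odinger operator on $M'$. The potential may change sign,
but its integral is known exactly, and the integral is all that is needed to
bound $\Lambda_k(M',c')$ from below.

\subsection{Discussion}
In~\cite{KM}, Theorem~\ref{main} is deduced from a formula for the limit of
$\Lambda_k$ along an arbitrary degenerating sequence of conformal classes. That
formula requires the Deligne--Mumford compactification, a study of conformal
Neumann eigenvalues, the existence of maximal metrics~\cite{P2}, multiplicity
bounds, and a bubbling analysis of harmonic maps adapted
from~\cite[Section 7]{P2}. The present argument bypasses the formula together
with these tools.

Theorems~\ref{gap}--\ref{values} are quoted here just as they are in~\cite{KM}.
In particular, we do not reprove the equality $\Lambda_k(\mathbb S^2)=8\pi k$,
which is the case $\gamma=0$ of~(i). In Theorem~\ref{main} these results are
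needed only for the numerical value $8\pi k$ and for the non-attainment
statements. Part~(iii), and the equality $I_k(M)=I_k(\mathbb S^2)$ in (i)
and~(ii), are independent of them; see Remark~\ref{independent}.

Several ideas below come from earlier work. The geometric plan is that
of~\cite{KM}: thin handles give the upper bounds, and a parity argument keeps
minimizing sequences from degenerating. So is the derivation of
Corollary~\ref{cor}. The principle that sign-changing potentials do no better
than non-negative ones, Proposition~\ref{signed}, is due to Grigor'yan,
Nadirashvili and Sire~\cite{GNS}; see also~\cite{KNPP2}. They obtain it by
studying an optimal potential by means of perturbation theory and balayage. We
give a direct proof from the classical ground state substitution and the
subcritical minimization problem of Yamabe~\cite{Y}. Cutting a long cylinder at
a place chosen by the pigeonhole principle is familiar from Kobayashi's
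connected sum inequality for the Yamabe invariant~\cite{Kob}. To our knowledge,
what is new is Theorem~\ref{cutting}, its use in both directions, and the proof
of Proposition~\ref{signed}.

\subsection*{Notation}
Unless stated otherwise, surfaces are closed and connected, metrics are smooth,
and $k\geqslant1$ is fixed. We put $\mathbb S^1=\mathbb R/2\pi\mathbb Z$ and
give a cylinder $(a,b)\times\mathbb S^1$ the metric $dt^2+d\theta^2$. Its
\emph{length} is $b-a$. A \emph{conformal embedding} is a diffeomorphism onto an
open subset that respects the conformal classes. Its domain may be disconnected,
and orientations play no role.

\subsection*{Plan of the paper}
Section~\ref{geometry} contains the geometric constructions and the statement of
Theorem~\ref{cutting}. Theorem~\ref{main} and Corollary~\ref{cor} are derived
from it in Section~\ref{mainproof}. Section~\ref{analysis} proves two facts on
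Schr\"odinger operators, and Section~\ref{cuttingproof} combines them to prove
Theorem~\ref{cutting}.

\section{Conformal classes with long necks}\label{geometry}

\subsection{Hyperbolic surfaces: collars and compactness}
By uniformization, every conformal class on a surface with $\chi<0$ contains a
\emph{hyperbolic} metric $h$, that is, a metric of curvature $-1$. We denote by
$\sys(h)$ the length of a shortest closed geodesic. Such a geodesic is simple,
and the injectivity radius of $h$ is $\sys(h)/2$. We use two classical theorems.

\begin{theorem}[{Collar theorem, \cite[Theorem 4.1.1]{Bu}}]\label{collar}
On an orientable hyperbolic surface, let $\sigma$ be a simple closed geodesic of
length $l$, and put $d(l)=\arcsinh\big(1/\sinh(l/2)\big)$. The open
$d(l)$-neighbourhood of $\sigma$, called its collar, is isometric to
$(-d(l),d(l))\times\mathbb S^1$ with the metric
$$
dr^2+\Big(\frac{l}{2\pi}\Big)^2\cosh^2r\,d\theta^2 .
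$$
Disjoint simple closed geodesics have disjoint collars.
\end{theorem}

\begin{theorem}[Mumford's compactness theorem, \cite{Mu}]\label{mumford}
Let $h_j$ be hyperbolic metrics on a surface $M$ with $\inf_j\sys(h_j)>0$. After
passing to a subsequence, there are diffeomorphisms $\Phi_j$ of $M$ such that
$\Phi_j^*h_j$ converges smoothly to a hyperbolic metric.
\end{theorem}

Orientability is not required in Theorem~\ref{mumford}. Indeed, the curvature is
constant, the injectivity radius is bounded below and the area is fixed. Hence
the diameter is bounded, and the statement is a case of the Cheeger--Gromov
compactness theorem~\cite[Theorem 2.3]{Ha}. See also~\cite[Section 6]{Se}.

\begin{lemma}\label{short}
For every $T>0$ there is $\varepsilon>0$ such that any non-orientable hyperbolic
surface $(\Sigma,h)$ with $\sys(h)<\varepsilon$ contains a conformally embedded
cylinder of length $T$ whose circles are not contractible in $\Sigma$.
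\end{lemma}

\begin{proof}
Let $\sigma$ be a shortest closed geodesic. Let $\tau$ be the deck involution of
the orientable double cover, and let $\widetilde\sigma$ be a component of the
preimage of $\sigma$. It is a simple closed geodesic of length $l<2\varepsilon$.

If $\tau(\widetilde\sigma)\ne\widetilde\sigma$, then the collar of
$\widetilde\sigma$ is disjoint from its $\tau$-image. If
$\tau(\widetilde\sigma)=\widetilde\sigma$, then $\tau$ acts on
$\widetilde\sigma$ as an isometry without fixed points, hence as a rotation.
Since $\tau$ reverses the orientation of the cover, it interchanges the two
halves of the collar. In both cases the half-collar $\{0<r<d(l)\}$ is disjoint
from its $\tau$-image, so it embeds in $\Sigma$. Its circles are freely homotopic
to $\sigma$ traversed once or twice. This is a closed geodesic, so they are not
contractible.

In the coordinate $t=\frac{2\pi}{l}\int_0^r\frac{ds}{\cosh s}$ the metric of the
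half-collar is conformal to $dt^2+d\theta^2$. The length of the resulting
cylinder is $\frac{2\pi}{l}\int_0^{d(l)}\frac{ds}{\cosh s}$, which tends to
infinity as $l\to0$.
\end{proof}

\subsection{Cutting a neck}

\begin{definition}\label{neck}
A \emph{neck of length $L$} in $(M,c)$ is a conformally embedded copy of
$(0,L)\times\Gamma$, where $\Gamma$ is $\mathbb S^1$ or
$\mathbb S^1\sqcup\mathbb S^1$. Its \emph{cross-sections} are the sets
$\Gamma_t=\{t\}\times\Gamma$. We write
$$
(M,c)\prec_L(M',c')
$$
if $(M,c)$ has a neck of length $L$ such that, for every $t\in(0,L)$, the open
set $M\setminus\Gamma_t$ admits a conformal embedding into $(M',c')$.
\end{definition}

The embeddings for different $t$ need not be related to each other. The
following is our main technical result. It is proved in
Section~\ref{cuttingproof}.

\begin{theorem}\label{cutting}
Let $n\geqslant2$ be an integer. If $(M,c)\prec_{n^2}(M',c')$, then for all
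$k\geqslant1$
$$
\Lambda_k(M',c')\geqslant\Big(1-\frac1n\Big)\Lambda_k(M,c)-\frac{36\pi}{n}.
$$
\end{theorem}

\subsection{Two surgeries}
We shall apply Theorem~\ref{cutting} in two situations. The first is the
attachment of a handle.

\begin{lemma}\label{handle}
Let $M$ and $N$ be surfaces with $\chi(M)=\chi(N)-2$. If $M$ is orientable,
assume that $N$ is orientable too. Then for every conformal class $c$ on $N$ and
every $L>0$ there is a conformal class $c_L$ on $M$ with $(M,c_L)\prec_L(N,c)$.
\end{lemma}

\begin{proof}
Choose two disjoint closed discs $\{|z_1|\leqslant1\}$ and $\{|z_2|\leqslant1\}$
in isothermal charts of $(N,c)$. Remove the discs $\{|z_i|\leqslant e^{-L}\}$,
and identify the two annuli $\{e^{-L}<|z_i|<1\}$ by one of the rules
$$
z_1z_2=e^{-L},\qquad z_1\overline{z_2}=e^{-L}.
$$
Both identifications are conformal. The result is therefore a closed surface of
Euler characteristic $\chi(N)-2$ with a conformal class $c_L$. If $N$ is
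non-orientable, so is the new surface. If $N$ is orientable, one rule gives an
orientable surface and the other a non-orientable one. By the classification of
surfaces, one of the rules gives $M$.

The identified annuli form a neck of length $L$, parametrized by
$z_1=e^{-t+i\theta}$. The complement of $\Gamma_t$ is conformally equivalent to
the open subset
$$
N\setminus\big(\{|z_1|\leqslant e^{-t}\}\cup\{|z_2|\leqslant e^{t-L}\}\big)
$$
of $N$.
\end{proof}

The second is the reverse operation. Here the simpler surface is the one to be
cut, and its caps are placed in an unused part of the original cylinder.

\begin{lemma}\label{cap}
Let $\gamma\geqslant2$ be even. Suppose that $(\Sigma_\gamma,c)$ contains a
conformally embedded cylinder of length $4L$ whose circles are not contractible.
Then there are an even $\gamma'$ with $0\leqslant\gamma'\leqslant\gamma-2$ and a
conformal class $c'$ on $\Sigma_{\gamma'}$ such that
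$(\Sigma_{\gamma'},c')\prec_L(\Sigma_\gamma,c)$.
\end{lemma}

\begin{proof}
Let $(s,\theta)\in(-2L,2L)\times\mathbb S^1$ be the coordinates on the cylinder.
The function $z=e^{|s|-2L+i\theta}$ maps each of the halves $\{s>0\}$ and
$\{s<0\}$ conformally onto the annulus $\{e^{-2L}<|z|<1\}$. Cut $\Sigma_\gamma$
along $\{s=0\}$ and complete each of the two annuli to a disc $\{|z|<1\}$. We
obtain a closed surface $\widehat\Sigma$, with one or two components, carrying a
conformal class $c'$. Its Euler characteristic $\chi(\Sigma_\gamma)+2$ is odd, so
it has a component $N$ with $\chi(N)$ odd.

If there is a second component, then its Euler characteristic is even. It is not
a sphere, because $\{s=0\}$ does not bound a disc in $\Sigma_\gamma$, so its
Euler characteristic is at most $0$. Thus in all cases
$\chi(N)\geqslant\chi(\Sigma_\gamma)+2$. Since $\chi(N)$ is odd,
$N=\Sigma_{\gamma'}$ with $\gamma'$ even and $\gamma'\leqslant\gamma-2$.

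The surface $N$ contains one or both of the discs $\{|z|<1\}$. In these discs the
annuli $z=e^{-t+i\theta}$, $0<t<L$, form a neck of length $L$. For each $t$, the
set $N\setminus\Gamma_t$ is the disjoint union of one or two discs
$\{|z|<e^{-t}\}$ and an open subset of $\Sigma_\gamma$ that does not meet
$\{|s|\leqslant L\}$. Embed this subset in $\Sigma_\gamma$ by inclusion, and map
the discs by similarities onto small disjoint round discs in the flat cylinder
$\{|s|<L\}$. This is a conformal embedding of $N\setminus\Gamma_t$ into
$(\Sigma_\gamma,c)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Let $M$ and $N$ be as in Lemma~\ref{handle}, and let $c$ be any conformal class
on $N$. That lemma with $L=n^2$ and Theorem~\ref{cutting} give
$$
\Lambda_k(N,c)\geqslant\Big(1-\frac1n\Big)\Lambda_k(M,c_{n^2})-\frac{36\pi}{n}
\geqslant\Big(1-\frac1n\Big)I_k(M)-\frac{36\pi}{n}.
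$$
Let $n\to\infty$ and then take the infimum over $c$. We obtain
\begin{equation}\label{monotone}
I_k(M)\leqslant I_k(N).
\end{equation}

\subsection{Case (i)}
The sphere has one conformal class up to diffeomorphism, so $\widetilde I_k(0)$
is attained. It equals $8\pi k$ by Theorem~\ref{values}. For $\gamma\geqslant1$,
inequality~\eqref{monotone} yields
$$
\widetilde I_k(\gamma)\leqslant\widetilde I_k(\gamma-1)\leqslant\ldots
\leqslant\widetilde I_k(0)=8\pi k.
$$
By~\eqref{strict}, $\Lambda_k(\widetilde\Sigma_\gamma,c)>8\pi k$ for every $c$.
Hence the infimum equals $8\pi k$ and is not attained.

\subsection{Case (ii)}
Inequality~\eqref{monotone} applies to the pair $M=\Sigma_1$, $N=\mathbb S^2$,
and to every pair $M=\Sigma_\gamma$, $N=\Sigma_{\gamma-2}$. For odd $\gamma$ it
follows that
$$
I_k(\gamma)\leqslant I_k(1)\leqslant\widetilde I_k(0)=8\pi k.
$$
Again~\eqref{strict} shows that the infimum equals $8\pi k$ and is not attained.

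\begin{remark}\label{independent}
The sphere without its poles is conformally an infinite cylinder. Every parallel
cuts it into two discs, and these embed conformally and disjointly in any
surface. So $\mathbb S^2\prec_L(M,c)$ for all $L$ and all $(M,c)$, and
Theorem~\ref{cutting} recovers the bound
$\Lambda_k(M,c)\geqslant\Lambda_k(\mathbb S^2)$ of~\cite{CE}. Together
with~\eqref{monotone}, this proves $I_k(M)=I_k(\mathbb S^2)$ in cases (i)
and~(ii) without Theorems~\ref{gap}--\ref{values}.
\end{remark}

\subsection{Case (iii)}
Inequality~\eqref{even} is~\eqref{monotone} for $M=\Sigma_\gamma$ and
$N=\Sigma_{\gamma-2}$. Suppose that it is strict, and fix $n\geqslant2$ so large
that
$$
b:=\Big(1-\frac1n\Big)I_k(\gamma-2)-\frac{36\pi}{n}>I_k(\gamma).
$$
Let $\varepsilon$ be given by Lemma~\ref{short} for $T=4n^2$.

Consider a hyperbolic metric $h$ on $\Sigma_\gamma$ with $\sys(h)<\varepsilon$.
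By Lemmas~\ref{short} and~\ref{cap},
$(\Sigma_{\gamma'},c')\prec_{n^2}(\Sigma_\gamma,[h])$ for some even
$\gamma'\leqslant\gamma-2$ and some $c'$. Repeated use of~\eqref{even} gives
$\Lambda_k(\Sigma_{\gamma'},c')\geqslant I_k(\gamma')\geqslant I_k(\gamma-2)$.
Theorem~\ref{cutting} therefore shows that
\begin{equation}\label{thin}
\sys(h)<\varepsilon\quad\Longrightarrow\quad
\Lambda_k(\Sigma_\gamma,[h])\geqslant b>I_k(\gamma).
\end{equation}

Since $\chi(\Sigma_\gamma)<0$, there are hyperbolic metrics $h_j$ with
$\Lambda_k(\Sigma_\gamma,[h_j])\to I_k(\gamma)$. By~\eqref{thin},
$\sys(h_j)\geqslant\varepsilon$ for all large $j$. By Theorem~\ref{mumford} and
the invariance of $\Lambda_k$ under diffeomorphisms, we may assume that $h_j$
converges smoothly to a metric $h_\infty$. The min-max principle shows that
$\overline\lambda_k$ is continuous under uniform convergence of metrics. So for
every smooth function $f>0$,
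$$
\overline\lambda_k(\Sigma_\gamma,fh_\infty)
=\lim_{j\to\infty}\overline\lambda_k(\Sigma_\gamma,fh_j)
\leqslant\lim_{j\to\infty}\Lambda_k(\Sigma_\gamma,[h_j])=I_k(\gamma).
$$
Taking the supremum over $f$ gives
$\Lambda_k(\Sigma_\gamma,[h_\infty])\leqslant I_k(\gamma)$. Hence the class
$[h_\infty]$ attains the infimum. \qed

\subsection{Proof of Corollary~\ref{cor}}
The upper bound follows from~\eqref{even} and Theorem~\ref{values}. For the lower
bound, let $\gamma'\geqslant0$ be the smallest even number with
$I_k(\gamma')=I_k(\gamma)$. Then $I_k(\gamma')$ is attained by some class $c$.
For $\gamma'=0$ this holds because the class is unique up to diffeomorphism. For
$\gamma'\geqslant2$ it holds by~(iii), since $I_k(\gamma')<I_k(\gamma'-2)$. Now
\eqref{strict} gives $I_k(\gamma)=\Lambda_k(\Sigma_{\gamma'},c)>8\pi k$. \qed

\section{Schr\"odinger operators}\label{analysis}

For a metric $g$ on $M$ and a function $V\in C^\infty(M)$ of arbitrary sign, let
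$$
Q_V(u)=\int_M\big(|\nabla u|_g^2-Vu^2\big)\,dv_g
$$
be the quadratic form of $\Delta_g-V$. Let $\ind_g(V)$ be the largest dimension
of a subspace of $C^\infty(M)$ on which $Q_V$ is negative definite.

The Dirichlet integral is conformally invariant in dimension two. Hence $Q_V$,
$\ind_g(V)$ and $\int_MV\,dv_g$ are unchanged by the substitution
\begin{equation}\label{rescale}
(g,V)\longmapsto(\rho g,V/\rho),\qquad 0<\rho\in C^\infty(M).
\end{equation}
For a constant potential $\lambda$, the index is the number of $i\geqslant0$ with
$\lambda_i(g)<\lambda$. Thus
\begin{equation}\label{constant}
\ind_g(\lambda)\leqslant k\quad\Longleftrightarrow\quad
\lambda\leqslant\lambda_k(g).
\end{equation}

\subsection{Transplanting a potential}

\begin{lemma}\label{transplant}
Let $(M,g)$ and $(M',g')$ be surfaces, let $\Omega\subset M$ be open, and let
$F\colon\Omega\to M'$ be a conformal embedding, with $F^*g'=\rho g$. Let
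$V\in C^\infty(M)$, and let $\varphi\in C_c^\infty(\Omega)$ satisfy
$0\leqslant\varphi\leqslant1$. Define $W\in C^\infty(M')$ by
$$
W\circ F=\rho^{-1}\varphi\,(V\varphi-\Delta_g\varphi)\ \text{ on }\Omega,
\qquad W=0\ \text{ outside }F(\Omega).
$$
Then
$$
\ind_{g'}(W)\leqslant\ind_g(V),\qquad
\int_{M'}W\,dv_{g'}=\int_M\big(V\varphi^2-|\nabla\varphi|_g^2\big)\,dv_g .
$$
\end{lemma}

\begin{proof}
The function $W$ is smooth because it is supported in a compact subset of
$F(\Omega)$. The formula for its integral follows by changing variables and
integrating by parts.

Given $u\in C^\infty(M')$, put $f=u\circ F$ and $Tu=\varphi f$, extended by zero
to $M$. We have the pointwise identity
$$
|\nabla(\varphi f)|^2=\varphi^2|\nabla f|^2
+\langle\nabla\varphi,\nabla(\varphi f^2)\rangle .
$$
Integrating its last term by parts, and then using $\varphi^2\leqslant1$ and
conformal invariance, we get
\begin{align*}
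Q_V(Tu)&=\int_\Omega\varphi^2|\nabla f|_g^2\,dv_g
-\int_\Omega\varphi\,(V\varphi-\Delta_g\varphi)f^2\,dv_g\\
&\leqslant\int_{M'}|\nabla u|_{g'}^2\,dv_{g'}-\int_{M'}Wu^2\,dv_{g'}=Q_W(u).
\end{align*}
If $Q_W$ is negative definite on a subspace $E$, then $Q_V(Tu)<0$ for all
$u\in E\setminus\{0\}$. So the linear map $T$ is injective on $E$, and $Q_V$ is
negative definite on $T(E)$.
\end{proof}

\subsection{Sign-changing potentials}
The next statement is a form of the reduction due to Grigor'yan, Nadirashvili and
Sire~\cite{GNS}. We prove it by choosing $\varphi$ in Lemma~\ref{transplant} so
that $W$ is positive and almost none of the integral is lost.

\begin{proposition}\label{signed}
If $V\in C^\infty(M)$ and $\ind_g(V)\leqslant k$, then
$$
\int_MV\,dv_g\leqslant\Lambda_k(M,[g]).
$$
\end{proposition}

\begin{proof}
Suppose first that $V>0$. By~\eqref{rescale} with $\rho=V$ and
by~\eqref{constant}, the metric $Vg$ has $\lambda_k(Vg)\geqslant1$. Its area is
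$\int_MV\,dv_g$, so the claim holds.

In general, we may assume by~\eqref{rescale} that $\Vol(M,g)=1$. Put
$A=\int_MV\,dv_g$ and $B=\max V$. There is nothing to prove if $A\leqslant0$, so
let $0<A\leqslant B$. Fix an integer $p\geqslant3$ and set
$$
-a=\inf\big\{Q_V(w):\ w\in H^1(M),\ \|w\|_{L^p}=1\big\}.
$$
The test function $w=1$ shows that $a\geqslant A$. Every admissible $w$ has
$\|w\|_{L^2}\leqslant1$, and so $Q_V(w)\geqslant\|\nabla w\|_{L^2}^2-B$. Thus $a$
is finite and minimizing sequences are bounded in $H^1(M)$. In dimension two
$H^1(M)$ embeds compactly in $L^q(M)$ for every finite $q$, so a minimizer $w$
exists. Replacing it by $|w|$, we may take $w\geqslant0$. It is a weak solution
of
\begin{equation}\label{EL}
\Delta_gw=Vw-aw^{p-1}.
\end{equation}
The right-hand side is a polynomial in $w$ with smooth coefficients, and it lies
in $L^q(M)$ for all finite $q$. Elliptic regularity shows that $w$ is smooth, and
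the strong maximum principle shows that $w>0$.

Let $H=\max w$. At a maximum point $\Delta_gw\geqslant0$, so~\eqref{EL} gives
$$
H^{p-2}\leqslant B/a\leqslant B/A.
$$
Apply Lemma~\ref{transplant} with $(M',g')=(M,g)$, $\Omega=M$, $F=\mathrm{id}$
and $\varphi=w/H$. By~\eqref{EL} the resulting potential is $W=aw^p/H^2$. It is
positive and $\ind_g(W)\leqslant k$. By the case already proved,
$$
\Lambda_k(M,[g])\geqslant\int_MW\,dv_g=\frac{a}{H^2}
\geqslant A\Big(\frac AB\Big)^{\frac{2}{p-2}}.
$$
Since $A$ and $B$ do not depend on $p$, it remains to let $p\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{cutting}}\label{cuttingproof}

Fix metrics $g\in c$ and $g'\in c'$, and let $(0,n^2)\times\Gamma\subset M$ be a
neck as in Definition~\ref{neck}. The $n$ sets
$$
Z_j=(jn,(j+1)n)\times\Gamma,\qquad j=0,\ldots,n-1,
$$
are disjoint. We may therefore fix $j$ with $\Vol(Z_j,g)\leqslant\Vol(M,g)/n$.

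Choose a smooth function $\eta\colon[0,1]\to[0,1]$ that equals $1$ near both
endpoints, vanishes near $1/2$, and satisfies $|\eta'|\leqslant3$. Define
$\varphi=\eta(t/n-j)$ on $Z_j$ and $\varphi=1$ on the rest of $M$. We compute the
Dirichlet integral of $\varphi$ in the flat metric of the neck, in which $Z_j$
has area at most $4\pi n$. This gives
\begin{equation}\label{cutoff}
\int_M|\nabla\varphi|_g^2\,dv_g\leqslant\frac{9}{n^2}\cdot4\pi n=\frac{36\pi}{n},
\qquad
\int_M\varphi^2\,dv_g\geqslant\Big(1-\frac1n\Big)\Vol(M,g).
\end{equation}

The function $\varphi$ is smooth and has compact support in
$\Omega=M\setminus\Gamma_{(j+1/2)n}$. By hypothesis, $\Omega$ embeds conformally
in $(M',c')$. Apply Lemma~\ref{transplant} to the constant potential
$V=\lambda_k(g)$, which has index at most $k$ by~\eqref{constant}. We obtain
$W\in C^\infty(M')$ with $\ind_{g'}(W)\leqslant k$. Proposition~\ref{signed}
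and~\eqref{cutoff} now give
\begin{align*}
\Lambda_k(M',c')\geqslant\int_{M'}W\,dv_{g'}
&=\lambda_k(g)\int_M\varphi^2\,dv_g-\int_M|\nabla\varphi|_g^2\,dv_g\\
&\geqslant\Big(1-\frac1n\Big)\overline\lambda_k(M,g)-\frac{36\pi}{n}.
\end{align*}
The theorem follows by taking the supremum over $g\in c$. \qed

\end{document}
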